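\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\mathbf k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\e}{\mathrm e}
\newcommand{\pker}{\operatorname{pker}}
\newcommand{\Ad}{\operatorname{Ad}}
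\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\WOT}{\xrightarrow{\mathrm{WOT}}}
\newcommand{\Step}[1]{\par\medskip\noindent\textit{#1.}\quad}

\title[Orthonormal orbit bases for connected groups]
{Orthonormal orbit bases for irreducible unitary representations of connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every infinite-dimensional irreducible unitary representation of
an almost connected locally compact group has an orthonormal basis contained in
the orbit of one vector.  Oussa recently obtained orbit frames with bounds
$(1\pm\varepsilon)^2$ for exponential solvable groups and for semisimple groups
with finite center.  Our result removes the error, the redundancy, and the
structural assumptions on the Lie group.  For factor representations of
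connected Lie groups we determine exactly when an orbit basis exists and when
the generating vectors are dense in the unit sphere.  The proof combines Oussa's
storage idea with a spectral filter and a correction procedure that makes
orthogonality exact.  It also gives orbit bases for $\SL_d$ over every local
field, and it shows that for an infinite, second-countable, almost connected
group $G$ the space $L^2(G)$ has an orthonormal basis of left translates
precisely when $G$ has no compact invariant identity neighborhood.  Finally, we
exhibit an irreducible representation of a countable nilpotent group that has no
orbit frame, so the connectedness assumption cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Orbit bases and projective kernels}

Let $\pi:G\to\U(\cH)$ be a unitary representation.  A countable family
$(\pi(\gamma)\phi)_{\gamma\in\Gamma}$, with $\phi\in\cH$ and $\Gamma\subset G$,
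is an \emph{orbit frame} if there are constants $0<\alpha\leq\beta<\infty$ such
that
\begin{equation}\label{eq:frame}
 \alpha\|f\|^2\leq\sum_{\gamma\in\Gamma}|\langle f,\pi(\gamma)\phi\rangle|^2
 \leq\beta\|f\|^2\qquad(f\in\cH).
\end{equation}
It is a \emph{Bessel family} if the upper inequality holds.  The best that one
can ask of such a family is that it be an orthonormal basis.  We then call it an
\emph{orbit basis}, and we write
\[
 \cG(\pi)=\bigl\{\phi\in\cH:\ (\pi(\gamma)\phi)_{\gamma\in\Gamma}
 \text{ is an orthonormal basis for some }\Gamma\subset G\bigr\}
\]
for the set of \emph{generators}.  The set $\Gamma$ may depend on $\phi$ and
need not be a subgroup.  This paper asks when $\cG(\pi)$ is nonempty.

The answer is expressed through the \emph{projective kernel}
$\pker(\pi)=\{g\in G:\pi(g)\in\T I\}$ and the \emph{effective quotient}
$Q=G/\pker(\pi)$.  When $Q$ is a Lie group, $\fq$ denotes its Lie algebra.  A
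real Lie algebra is \emph{compact} if it is the direct sum of an abelian algebra
and a compact semisimple algebra; either summand may be zero.

We use the following conventions.  Inner products are linear in the first
variable, representations of topological groups are strongly continuous, and
WOT stands for the weak operator topology.  A locally compact group $G$ is
\emph{almost connected} if its quotient by the identity component $G^0$ is
compact.  A \emph{factor representation} is one for which the von Neumann
algebra $\pi(G)''$ has trivial center; multiples of irreducible representations
are examples.

\subsection{Earlier work and scope of the novelty}

Beyond Gabor and wavelet systems, orbit bases have been studied mainly for
nilpotent groups.  Gr\"ochenig and Rottensteiner \cite{GR2018} constructed them
for representations that are square-integrable modulo the center, for graded
groups with one-dimensional center among others.  Oussa \cite{Oussa2024} then
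treated the generic irreducible representations of all simply connected
nilpotent Lie groups.  For solvable groups, tight frames were constructed in
\cite{Oussa2018,Oussa2019} for representations induced from suitable normal
subgroups.

A second line of work obtains frames by sampling a continuous frame, using the
theorem of Freeman and Speegle \cite{FS2019}.  F\"uhr and Oussa \cite{FO2022}
asked which nondiscrete groups have a frame of left translates for $L^2(G)$.
They showed that nonnilpotent exponential groups have one and that groups with a
compact invariant identity neighborhood do not.  Belti\c t\u a and van Velthoven
\cite{BvV2026} used related techniques to produce orbit frames of zero Beurling
density for square-integrable projective representations of unimodular solvable
groups of exponential growth.

The closest predecessor of this paper, and the most general existence theorem
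that we know, is due to Oussa \cite{Oussa2026}.  It concerns
infinite-dimensional irreducible representations of three classes of groups:
exponential solvable Lie groups, connected semisimple Lie groups with finite
center, and $\SL_d$ over a local field.  For each $0<\varepsilon<1$ it gives an
orbit frame with bounds $(1-\varepsilon)^2$ and $(1+\varepsilon)^2$.  An
orthonormal basis is obtained there for exponential groups when $Q$ is abelian.
For nonabelian $Q$ that paper leaves open the existence of a Parseval frame or
an orthonormal basis, and it makes no general assertion about nonexponential
solvable groups.  We settle these questions.

\begin{remark}[Borrowed ideas]
The idea of \emph{storage} is taken from \cite{Oussa2026}.  One hides a small
multiple $a\pi(b)v$ of a target vector $v$ inside the generator, and recovers
$v$ with about $a^{-2}$ group elements close to $b^{-1}$.  The use of expanding
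conjugation to separate the resulting orbit vectors also comes from that paper.
We remove quadratic errors by repeatedly adding weakly null vectors.  This
follows the pattern of Nash's iteration \cite{Nash1954}, and it is close to the
use of essential numerical ranges by M\"uller and Tomilov \cite{MT2018} in
constructing orthogonal orbits of one operator.  The new ingredients are a
grading that allows each inner product to be corrected separately, a spectral
filter that makes the recovered vectors orthogonal, and the verification of the
required mixing for every connected Lie group.
\end{remark}

\subsection{Main results}

Our principal result needs no assumption on the structure of the connected
group.  In particular, the group need not be of type~I.

\begin{theorem}[Irreducible orbit bases]\label{thm:main}
Let $G$ be an almost connected locally compact group, and let
$\pi:G\to\U(\cH)$ be an infinite-dimensional irreducible unitary representation.
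There are a unit vector $\phi\in\cH$ and a countable set $\Gamma\subset G$ such
that
\[
 (\pi(\gamma)\phi)_{\gamma\in\Gamma}\quad\text{is an orthonormal basis of }\cH.
\]
Moreover, there is an identity neighborhood in $G/\pker(\pi)$ each of whose left
translates contains the image of at most one point of $\Gamma$.
\end{theorem}

For connected Lie groups we obtain a complete description, which also covers
factor representations.

\begin{theorem}[Factor representations]\label{thm:factor}
Let $\pi$ be a factor representation of a connected Lie group $G$ on an
infinite-dimensional separable Hilbert space $\cH$, and let $\fq$ be the Lie
algebra of $G/\pker(\pi)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\fq$ is not compact, then $\cG(\pi)$ is dense in the unit sphere of
$\cH$.
\item If $\fq$ is compact and $\pi$ is a finite multiple of an irreducible
representation, then $\cG(\pi)$ is nonempty but not dense in the unit sphere.
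\item If $\fq$ is compact and $\pi$ is not a finite multiple of an irreducible
representation, then $\pi$ has no orbit frame.
\end{enumerate}
In particular, $\pi$ has an orbit basis as soon as it has an orbit frame.
\end{theorem}

The construction does not use irreducibility.  Applied to the left regular
representation $\lambda_G$, it answers \cite[Question~1.3]{FO2022} for almost
connected groups.

\begin{theorem}[Bases of translates]\label{thm:translates}
For an infinite, second-countable, almost connected locally compact group $G$,
the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $L^2(G)$ has an orthonormal basis of left translates of one function;
\item $L^2(G)$ has a frame of left translates of one function;
\item no compact identity neighborhood of $G$ is invariant under conjugation.
\end{enumerate}
When they hold, $\cG(\lambda_G)$ is dense in the unit sphere of $L^2(G)$.
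\end{theorem}

The local-field theorem of \cite{Oussa2026} improves in the same way.

\begin{theorem}[Local fields]\label{thm:local}
Let $\kk$ be a local field and $d\geq2$.  If $\pi$ is a unitary representation
of $\SL_d(\kk)$ on a nonzero separable Hilbert space with no nonzero invariant
vector, then $\cG(\pi)$ is dense in the unit sphere.
\end{theorem}

It is natural to ask whether Theorem~\ref{thm:main} holds for all locally
compact groups.  It does not, even if one asks only for a frame.

\begin{theorem}[A discrete counterexample]\label{thm:counter}
There is a countable two-step nilpotent group with an infinite-dimensional
irreducible unitary representation that has no orbit frame.
\end{theorem}

\subsection{Architecture and organization}

The proof of Theorem~\ref{thm:main} has four components.
\begin{enumerate}[label=\textnormal{\textbf{Step \arabic*.}},leftmargin=*]
\item A correction lemma turns a finite, almost orthonormal piece of an orbit
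into an exactly orthonormal one by a small change of the generator.
\item A storage lemma enlarges such a piece so that it captures half of the
energy of a prescribed orthogonal vector.  Alternating the two lemmas produces a
basis.
\item If $\fq$ is not compact, it contains an abelian subalgebra of
$\ad$-nilpotent elements that is normalized, but not centralized, by some
element.  Moore's form of the Mautner phenomenon then gives the mixing needed in
the first two steps.
\item If $\fq$ is compact, the representation is a vector-valued Weyl
representation, and a basis can be written down.
\end{enumerate}

Section~\ref{sec:prelim} contains two preliminary results.
Section~\ref{sec:storage} carries out Steps~1 and~2, and
Section~\ref{sec:escape} carries out Step~3.  Theorems~\ref{thm:translates}
and~\ref{thm:local} are proved in Section~\ref{sec:beyond}.
Section~\ref{sec:compact} is devoted to Step~4, Section~\ref{sec:proof}
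completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:model} gives
the counterexample.

\section{Analytic and representation-theoretic preliminaries}\label{sec:prelim}

\subsection{Counting in Bessel families}

The following standard estimate, a variant of the separation lemma in
\cite[Section~2]{Oussa2026}, is needed only for our negative results.

\begin{lemma}[Uniform counting]\label{lem:counting}
Let $(x_i)$ be a Bessel family of vectors of norm $\rho>0$, and let $\cC$ be a
compact set of vectors of norm $\rho$.  Then
\[
 \sup_{T\in\U(\cH)}\#\{i:x_i\in T\cC\}<\infty .
\]
\end{lemma}

\begin{proof}
Cover $\cC$ by finitely many balls of radius $\rho/2$ with centers in $\cC$, and
let $y$ be one of the centers.  If $\|x_i-Ty\|\leq\rho/2$, then
$|\langle Ty,x_i\rangle|\geq\rho^2/2$.  With Bessel bound $\beta$, this can
happen for at most $4\beta/\rho^2$ indices.
\end{proof}

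\subsection{Decay along nilpotent directions}

Matrix coefficients of an irreducible representation of a general connected Lie
group need not vanish at infinity on $Q$.  We need decay only along certain
sequences, and we derive it from the following theorem.

\begin{theorem}[Moore {\cite[Theorem~1.1]{Moore1980}}]\label{thm:moore}
Let $Q$ be a connected Lie group and let $Y\in\fq$.  Let $\mathfrak h$ be the
smallest ideal of $\fq$ such that $\{\e^{r\ad Y}:r\in\R\}$ induces a relatively
compact group on $\fq/\mathfrak h$.  In every unitary representation of $Q$, a
vector fixed by $\exp(\R Y)$ is fixed by the analytic subgroup with Lie algebra
$\mathfrak h$.
\end{theorem}

An element $Y\in\fq$ is \emph{$\ad$-nilpotent} if $\ad Y$ is a nilpotent
operator on $\fq$.  Central elements are included.

\begin{proposition}[Simultaneous decay]\label{prop:decay}
Let $\pi$ be a factor representation of a connected Lie group $G$ on a separable
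Hilbert space, and put $Q=G/\pker(\pi)$.  Let
$\widetilde Y_1,\widetilde Y_2,\ldots$ be elements of the Lie algebra of $G$
whose images in $\fq$ are nonzero and $\ad$-nilpotent.  There are real numbers
$r_m$ such that
\[
 \pi\bigl(\exp(r_m\widetilde Y_i)\bigr)\WOT0\qquad(m\to\infty)
 \quad\text{for every }i.
\]
\end{proposition}

\begin{proof}
Let $q:G\to Q$ be the quotient map.  We first show that none of the
one-parameter groups $\pi(\exp(\R\widetilde Y_i))$ has an eigenvector.  Suppose
that $v$ is a unit eigenvector for one of them, and let $Y\in\fq$ be the image
of the corresponding $\widetilde Y_i$.

\Step{Step 1: find a normal subgroup that preserves $\C v$}
Conjugation by $\pi(g)$ defines a unitary representation of $Q$ on the
Hilbert--Schmidt operators, in which $\exp(\R Y)$ fixes the projection onto
$\C v$.  If $\ad Y=0$, let $M=\exp(\R Y)$.  If $\ad Y\neq0$, then $\e^{r\ad Y}$
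is a nonconstant polynomial in $r$, so the ideal $\mathfrak h$ of
Theorem~\ref{thm:moore} is nonzero; let $M$ be its analytic subgroup.  In both
cases $M$ is a nontrivial normal subgroup of $Q$ that fixes the projection.
Hence the normal subgroup $q^{-1}(M)$ acts on $v$ by a character $\chi$.

\Step{Step 2: show that this subgroup acts by scalars}
Let $\cH_\chi$ be the space of all vectors on which $q^{-1}(M)$ acts by $\chi$.
For $g\in G$, the group $q^{-1}(M)$ acts on $\pi(g)v$ by the conjugate character
$\chi(g^{-1}\,\cdot\,g)$.  For $g$ near the identity we have
$\langle\pi(g)v,v\rangle\neq0$, so this character equals $\chi$.  As $G$ is
connected, all of $G$ fixes $\chi$.  Thus $\cH_\chi$ is invariant under $\pi(G)$
and under its commutant.  Since $\pi$ is a factor representation,
$\cH_\chi=\cH$.  Therefore $q^{-1}(M)\subset\pker(\pi)$, which contradicts
$M\neq\{e\}$.

\Step{Step 3: choose the sequence}
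The spectral measures of all the one-parameter groups therefore have no atoms.
Fix an orthonormal basis $(e_k)$.  By Wiener's theorem, for each $m$,
\[
 \lim_{R\to\infty}\frac1R\int_0^R\sum_{i,k,l\leq m}
 \bigl|\langle\pi(\exp(r\widetilde Y_i))e_k,e_l\rangle\bigr|^2\,dr=0.
\]
Choose $r_m$ at which the integrand is less than $1/m$.
\end{proof}

\section{The orthogonal storage construction}\label{sec:storage}

\subsection{Graded mixing}

In this section $G$ is a group without topology, and $\pi$ is a unitary
representation of $G$ on a nonzero separable Hilbert space $\cH$.

\begin{definition}[Graded mixing datum]\label{def:datum}
A \emph{graded mixing datum} for $\pi$ consists of a homomorphism
$\theta:G\to\R$ and sequences $(b_m)$ and $(u_k)$ in $G$ such that
\begin{enumerate}[label=\textnormal{(G\arabic*)}]
\item $\theta(b_m)=0$ for all $m$, and $\pi(b_mxb_m^{-1})\WOT0$ for every
$x\in G$ with $\theta(x)\neq0$;
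\item $\pi(u_k)\to I$ strongly, and the numbers $\theta(u_k)$ are linearly
independent over $\Q$.
\end{enumerate}
\end{definition}

\begin{theorem}[Orthogonal storage]\label{thm:abstract}
If $\pi$ admits a graded mixing datum, then $\cG(\pi)$ is dense in the unit
sphere of $\cH$.
\end{theorem}

\begin{example}[The Heisenberg group]\label{ex:heisenberg}
Give $\R^3$ the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$.  Put
$\theta(x,y,z)=x$, $b_m=(0,m,0)$, and $u_k=(\e^{-k},0,0)$.  Then
\[
 b_m(x,y,z)b_m^{-1}=(x,y,z-mx),
\]
which tends to infinity when $x\neq0$.  We thus have a graded mixing datum for
the regular representation.  For a Schr\"odinger representation (G1) fails,
because the center acts by scalars.
\end{example}

Fix a graded mixing datum for the rest of the section.  For $\xi\in\cH$ put
$\xi_m=\pi(b_m^{-1})\xi$.  By (G1),
\begin{equation}\label{eq:asymptotic}
 \langle\pi(x)\xi_m,\pi(y)\xi_m\rangle
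 =\langle\pi(b_my^{-1}xb_m^{-1})\xi,\xi\rangle\longrightarrow0
 \qquad\text{if }\theta(x)\neq\theta(y).
\end{equation}

\begin{lemma}[Weak decay]\label{lem:weak}
Both $\pi(b_m)$ and $\pi(b_m^{-1})$ tend to zero in WOT.
\end{lemma}

\begin{proof}
Let $\xi,v$ be unit vectors, let $\varepsilon>0$, and let $J$ be a finite
nonempty set of indices $k$ with $\|\pi(u_k)v-v\|<\varepsilon$.  Averaging the
identity $\langle\xi_m,v\rangle=\langle\pi(u_k)\xi_m,\pi(u_k)v\rangle$ over $J$
gives
\[
 |\langle\xi_m,v\rangle|\leq
 \Bigl\|\frac1{|J|}\sum_{k\in J}\pi(u_k)\xi_m\Bigr\|+\varepsilon .
\]
By \eqref{eq:asymptotic}, the right side tends to $|J|^{-1/2}+\varepsilon$.
Since $|J|$ can be arbitrarily large, $\pi(b_m^{-1})\to0$ in WOT.  Taking
adjoints gives the other assertion.
\end{proof}

\subsection{Exact correction of inner products}

Call a finite nonempty set $F\subset G$ \emph{resolved} if $\theta$ is injective
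on the set $F^{-1}F$.  Then $\theta$ is injective on $F$ and does not vanish on
$S_F=F^{-1}F\setminus\{e\}$.  The \emph{defect} of $\phi\in\cH$ is
\[
 \Delta_F(\phi)=\sum_{s\in S_F}|\langle\pi(s)\phi,\phi\rangle| .
\]
It is continuous in $\phi$, and it vanishes exactly when the vectors
$\pi(\gamma)\phi$, $\gamma\in F$, are pairwise orthogonal.

\begin{lemma}[Correction]\label{lem:correction}
Let $F$ be resolved, let $\phi\in\cH$, let $E\subset\cH$ be a finite-dimensional
subspace, and let $\eta>0$.  There is $w\in E^\perp$ such that
\[
 \Delta_F(\phi+w)=0,\qquad \|w\|\leq\Delta_F(\phi)^{1/2}+\eta .
\]
\end{lemma}

\begin{proof}
Let $s_1,\ldots,s_L$ be the elements of $S_F$ on which $\theta$ is positive.
Then $S_F=\{s_1^{\pm1},\ldots,s_L^{\pm1}\}$.  With
$c_i=\langle\pi(s_i)\phi,\phi\rangle$, we have $\Delta_F(\phi)=2\sum_i|c_i|$.

\Step{Step 1: correct one inner product}
Fix a unit vector $\xi$.  Choose $\zeta_i\in\T$ with
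$|c_i|\overline{\zeta_i}=-c_i$, and set
\[
 w_{i,m}=|c_i|^{1/2}\bigl(\xi_m+\zeta_i\pi(s_i)\xi_m\bigr).
\]
Expanding $\langle\pi(s_l)w_{i,m},w_{i,m}\rangle$ gives four terms of the form
\eqref{eq:asymptotic}, for the pairs
\[
 (x,y)=(s_l,e),\quad(s_ls_i,e),\quad(s_ls_i,s_i),\quad(s_l,s_i).
\]
In the first three pairs $\theta(x)>\theta(y)$.  In the last pair
$\theta(x)\neq\theta(y)$ unless $l=i$, because $F$ is resolved.  Hence, as
$m\to\infty$,
\begin{equation}\label{eq:one-correction}
 \langle\pi(s_l)w_{i,m},w_{i,m}\rangle\longrightarrow-c_i\delta_{il},
 \qquad \|w_{i,m}\|^2\longrightarrow2|c_i| .
\end{equation}
By Lemma~\ref{lem:weak}, $w_{i,m}\to0$ weakly.  Its projection onto $E$
therefore tends to zero in norm.  We replace $w_{i,m}$ by its projection onto
$E^\perp$, which preserves \eqref{eq:one-correction} and the weak convergence.

\Step{Step 2: correct all inner products approximately}
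Put $w=\sum_iw_{i,m_i}$, and let $m_L$, then $m_{L-1}$, and finally $m_1$ tend
to infinity.  By weak convergence, all mixed terms disappear in this iterated
limit.  Thus $\langle\pi(s_l)(\phi+w),\phi+w\rangle$ has iterated limit
$c_l-c_l=0$, and $\|w\|^2$ has iterated limit $\Delta_F(\phi)$.  So for every
$\phi\in\cH$ and $\varepsilon>0$ there is $w\in E^\perp$ with
\begin{equation}\label{eq:approx-correction}
 \Delta_F(\phi+w)<\varepsilon,\qquad\|w\|^2<\Delta_F(\phi)+\varepsilon .
\end{equation}

\Step{Step 3: iterate}
Choose $\varepsilon_n>0$ with
$\varepsilon_1^{1/2}+\sum_n(\varepsilon_n+\varepsilon_{n+1})^{1/2}<\eta$.
Repeated use of \eqref{eq:approx-correction} gives $w_n\in E^\perp$ such that
$\Delta_F(\phi+w_1+\cdots+w_n)<\varepsilon_n$,
\[
 \|w_1\|^2<\Delta_F(\phi)+\varepsilon_1,\qquad\text{and}\qquad
 \|w_{n+1}\|^2<\varepsilon_n+\varepsilon_{n+1}.
\]
The series $w=\sum_nw_n$ converges absolutely, and its sum has the required
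properties.
\end{proof}

\subsection{Storing one vector}

Suppose that we add $a\pi(b)v$ to the generator and recover $v$ with $N$ group
elements close to $b^{-1}$.  Each new orbit vector then contains a copy of $av$,
so their mutual inner products are about $a^2$.  To capture a fixed proportion
of $v$ we need $Na^2$ to be of order one.  The resulting defect is then also of
order one, which is too large for Lemma~\ref{lem:correction}.

We avoid this by taking the new elements along a progression $pu^jb^{-1}$.  The
unwanted inner products become Fourier coefficients of a spectral measure of
$\pi(u)$, and a filter that changes the generator by at most $a$ cancels them.

\begin{lemma}[Storage with a filter]\label{lem:storage}
Let $F$ be resolved, and let $\phi,v$ be unit vectors with $v\perp\pi(F)\phi$.
Let $N\geq2$ be an integer, put $a=(2N)^{-1/2}$, and let $\eta>0$.  There are a
vector $\psi$ and a set $B\subset G\setminus F$ with $N$ elements such that
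$F\cup B$ is resolved and
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|\psi-\phi\|\leq2a$;
\item $\Delta_{F\cup B}(\psi)\leq\Delta_F(\psi)+\eta$;
\item $|\langle\pi(\gamma)\psi,v\rangle-a|\leq\eta$ for every $\gamma\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=\eta/(6N|F|)$, and fix an integer $M>4N|F|/\varepsilon^2$.

\Step{Step 1: choose the candidate blocks}
Let $V$ be the $\Q$-linear span of $\theta(F)$, which is finite-dimensional.  By
(G2) we can select terms $u,p_1,\ldots,p_M$ of the sequence $(u_k)$ such that
$\theta(u),\theta(p_1),\ldots,\theta(p_M)$ are linearly independent over $\Q$
modulo $V$, and
\begin{equation}\label{eq:almost-fixed}
 \|\pi(u^j)v-v\|<\varepsilon,\qquad\|\pi(p_iu^j)v-v\|<\varepsilon
 \qquad(0\leq j<N,\ 1\leq i\leq M).
\end{equation}
The candidates for $B$ are the sets
\[
 B_{i,m}=\{p_iu^jb_m^{-1}:0\leq j<N\}.
\]
The linear independence shows that $B_{i,m}$ has $N$ elements and does not meet
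$F$.  Besides $F^{-1}F$, the set $(F\cup B_{i,m})^{-1}(F\cup B_{i,m})$ consists
of the elements
\begin{equation}\label{eq:new-differences}
 b_mu^lb_m^{-1}\quad(0<|l|<N),\qquad
 (\gamma^{-1}p_iu^jb_m^{-1})^{\pm1}\quad(\gamma\in F,\ 0\leq j<N).
\end{equation}
Their images under $\theta$ are $l\theta(u)$ and
$\pm(\theta(p_i)+j\theta(u)-\theta(\gamma))$.  These numbers lie outside $V$,
and they are pairwise distinct because $\theta$ is injective on $F$.  Hence
$F\cup B_{i,m}$ is resolved.

\Step{Step 2: define the filter}
On the circle $\T$, with normalized Haar measure, define
\[
 g(z)=\Bigl(1-a^2\sum_{|l|<N}z^l\Bigr)^{1/2}.
\]
The sum is real, and its modulus is at most $2N-1<a^{-2}$.  So $g$ is positive
and continuous, and
\begin{equation}\label{eq:filter-coefficients}
 \int_\T z^lg^2=\delta_{l0}-a^2\qquad(|l|<N).
\end{equation}
In particular $0\leq\int g\leq1$.  Since $|g-1|\leq|g^2-1|$, we also have
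\begin{equation}\label{eq:filter-small}
 \int_\T|g-1|^2\leq a^4(2N-1)<a^2 .
\end{equation}

\Step{Step 3: define the new vector}
Write $U=\pi(u)$ and $\xi_m=\pi(b_m^{-1})\phi$.  For $h,h'\in C(\T)$ we have, as
$m\to\infty$,
\begin{gather}
 \pi(b_m)h(U)\xi_m\longrightarrow\Bigl(\int h\Bigr)\phi\quad\text{weakly},
 \qquad\langle h(U)\xi_m,\xi_m\rangle\longrightarrow\int h,
 \label{eq:equidistribution}\\
 \langle\pi(p_i)h(U)\xi_m,\pi(p_{i'})h'(U)\xi_m\rangle\longrightarrow0
 \qquad(i\neq i').\label{eq:shifts}
\end{gather}
For monomials these statements follow from (G1) and \eqref{eq:asymptotic}, and
the general case follows by uniform approximation.  Set
\[
 x_m=g(U)\xi_m,\qquad\psi_m=\pi(b_m)(x_m+av).
\]
By Lemma~\ref{lem:weak} and \eqref{eq:equidistribution},
\begin{equation}\label{eq:weak-limits}
 x_m\longrightarrow0\quad\text{and}\quad
 \psi_m\longrightarrow\Bigl(\int g\Bigr)\phi\qquad\text{weakly}.
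\end{equation}
Moreover $\|\psi_m-\phi\|\leq\|(g(U)-I)\xi_m\|+a$.  By
\eqref{eq:equidistribution} and \eqref{eq:filter-small}, $\psi_m$ satisfies (a)
for all large $m$.  Since $a\leq1/2$, it then has norm at most $2$.

The new orbit vectors are
\[
 \pi(p_iu^jb_m^{-1})\psi_m=\pi(p_iu^j)(x_m+av).
\]
Their inner products with $v$ tend to $a\langle\pi(p_iu^j)v,v\rangle$.  So, by
\eqref{eq:almost-fixed}, (c) holds for all $i$ when $m$ is large.

\Step{Step 4: estimate the inner products within the block}
Let $0<|l|<N$.  By \eqref{eq:filter-coefficients}, \eqref{eq:equidistribution},
and \eqref{eq:weak-limits},
\begin{align*}
 \langle\pi(b_mu^lb_m^{-1})\psi_m,\psi_m\rangle
 &=\langle U^l(x_m+av),x_m+av\rangle\\
 &\longrightarrow-a^2+a^2\langle U^lv,v\rangle .
\end{align*}
By \eqref{eq:almost-fixed}, these inner products have modulus less than
$\varepsilon$ for all large $m$.

\Step{Step 5: estimate the inner products between old and new vectors}
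For $\gamma\in F$ and $0\leq j<N$, the inner product
$\langle\pi(p_iu^jb_m^{-1})\psi_m,\pi(\gamma)\psi_m\rangle$ equals
\begin{equation}\label{eq:cross}
 \langle\pi(p_iu^j)x_m,\pi(\gamma)\psi_m\rangle
 +a\langle\pi(p_iu^j)v,\pi(\gamma)\psi_m\rangle .
\end{equation}
Since $v\perp\pi(\gamma)\phi$, the second term tends to
\[
 a\Bigl(\int g\Bigr)\langle\pi(p_iu^j)v-v,\pi(\gamma)\phi\rangle .
\]
It therefore has modulus less than $\varepsilon$ for all $i,j,\gamma$ when $m$
is large.

We control the first term by the choice of $i$.  For fixed $j$, the Gram matrix
of the $M$ vectors $\pi(p_iu^j)x_m$ tends to $(1-a^2)I_M$, by
\eqref{eq:filter-coefficients}, \eqref{eq:equidistribution}, and
\eqref{eq:shifts}.  For large $m$ these vectors thus have Bessel bound $1$, and
\[
 \sum_{i=1}^M\sum_{j=0}^{N-1}\sum_{\gamma\in F}
 |\langle\pi(p_iu^j)x_m,\pi(\gamma)\psi_m\rangle|^2\leq4N|F|<M\varepsilon^2 .
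\]
Fix $m$ so large that all the preceding estimates hold.  There is then an index
$i$ for which the first term of \eqref{eq:cross} has modulus less than
$\varepsilon$ for all $j$ and $\gamma$.

\Step{Step 6: add the errors}
Take $\psi=\psi_m$ and $B=B_{i,m}$.  Summing over the list
\eqref{eq:new-differences} gives
\[
 \Delta_{F\cup B}(\psi)-\Delta_F(\psi)
 \leq2(N-1)\varepsilon+4N|F|\varepsilon\leq\eta ,
\]
which is (b).
\end{proof}

\subsection{Proof of the orthogonal storage theorem}

Call $(F,\phi)$ an \emph{orthonormal pair} if $F$ is resolved, $\|\phi\|=1$, and
$\Delta_F(\phi)=0$.  We write $\cH(F,\phi)=\Span\pi(F)\phi$.

\begin{lemma}[Extension]\label{lem:extension}
Let $(F,\phi)$ be an orthonormal pair, let $f\in\cH$, and let $\delta>0$.  There
is an orthonormal pair $(F',\phi')$ such that
\[
 F\subset F',\qquad\|\phi'-\phi\|<\delta,\qquad
 \dist\bigl(f,\cH(F',\phi')\bigr)<\delta .
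\]
\end{lemma}

\begin{proof}
Put $\rho=\dist(f,\cH(F,\phi))$.  We may assume that $\rho>0$.  It suffices to
find pairs with $F'\supset F$, with $\phi'$ arbitrarily close to $\phi$, and
with $\dist(f,\cH(F',\phi'))\leq\frac34\rho$; finitely many repetitions then
prove the lemma.

Write $f=f_0+\rho v$, where $f_0\in\cH(F,\phi)$ and $v$ is a unit vector
orthogonal to $\cH(F,\phi)$.  For each $N\geq2$, apply Lemma~\ref{lem:storage}
with $\eta=1/N$ to obtain $\psi_N$ and $B_N$.  Put $F_N=F\cup B_N$.  As
$N\to\infty$ we have $\psi_N\to\phi$, so $\Delta_F(\psi_N)\to0$, and hence
$\Delta_{F_N}(\psi_N)\to0$.  Lemma~\ref{lem:correction} gives vectors $w_N\to0$
such that
\[
 \Delta_{F_N}(\psi_N+w_N)=0,\qquad
 w_N\perp\pi(\gamma^{-1})v\quad(\gamma\in B_N).
\]
For large $N$ put $\phi_N=(\psi_N+w_N)/\|\psi_N+w_N\|$.  Then $(F_N,\phi_N)$ is
an orthonormal pair, and $\phi_N\to\phi$.  By the orthogonality condition on
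$w_N$ and Lemma~\ref{lem:storage}(c),
\[
 \sum_{\gamma\in B_N}|\langle\pi(\gamma)\phi_N,v\rangle|^2
 =\frac{N\bigl((2N)^{-1/2}+O(N^{-1})\bigr)^2}{\|\psi_N+w_N\|^2}
 \longrightarrow\frac12 .
\]
Thus $\limsup_N\dist(v,\cH(F_N,\phi_N))\leq2^{-1/2}$.  Also
$\dist(f_0,\cH(F_N,\phi_N))\to0$, because $f_0$ is a fixed linear combination of
the vectors $\pi(\gamma)\phi$, $\gamma\in F$.  Since $2^{-1/2}<3/4$, every
sufficiently large $N$ gives a pair of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $\phi_0$ be a unit vector and let $0<\varepsilon<1$.  With $F_0=\{e\}$, the
pair $(F_0,\phi_0)$ is orthonormal.  Let $(f_n)_{n\geq1}$ list a countable dense
subset of the unit sphere, with each element repeated infinitely often.  By
Lemma~\ref{lem:extension} there are orthonormal pairs $(F_n,\phi_n)$ with
$F_{n-1}\subset F_n$ and
\[
 \|\phi_n-\phi_{n-1}\|<\frac{\varepsilon2^{-n}}{|F_{n-1}|},\qquad
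 \dist\bigl(f_n,\cH(F_n,\phi_n)\bigr)<2^{-n}.
\]
The vectors $\phi_n$ converge to a unit vector $\phi$, and
$\|\phi-\phi_n\|\leq\varepsilon2^{-n}/|F_n|$ for all $n\geq0$.  In particular
$\|\phi-\phi_0\|\leq\varepsilon$.

Put $\Gamma=\bigcup_nF_n$.  For distinct $\gamma,\gamma'\in\Gamma$ we have
$\langle\pi(\gamma)\phi_n,\pi(\gamma')\phi_n\rangle=0$ for all large $n$, so
$(\pi(\gamma)\phi)_{\gamma\in\Gamma}$ is orthonormal.  The projection of $f_n$
onto $\cH(F_n,\phi_n)$ has the form $\sum_{\gamma\in F_n}c_\gamma\pi(\gamma)\phi_n$
with $|c_\gamma|\leq1$.  Replacing $\phi_n$ by $\phi$ changes this sum by at most
$2^{-n}$.  Hence $f_n$ lies within $2^{1-n}$ of $\Span\pi(\Gamma)\phi$, and the
family is complete.
\end{proof}

\section{Conjugation escape in arbitrary Lie groups}\label{sec:escape}

We now look for graded mixing data in Lie groups.  In \cite{Oussa2026} the
storage elements lie on a one-parameter group that expands some direction of the
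Lie algebra, and exponentiality is used there to exclude rotations.  We place
the storage elements in an abelian subgroup instead, and let the elements $u_k$
act on that subgroup.  All that matters is that this action is nontrivial, so
rotations are allowed.

\begin{lemma}[A normalized abelian subalgebra]\label{lem:lie}
Let $\fq$ be a finite-dimensional real Lie algebra that is not compact.  There
are an abelian subalgebra $\mathfrak a$ consisting of $\ad$-nilpotent elements,
an element $X\in\fq$ with $[X,\mathfrak a]\subset\mathfrak a$, and an element
$Y\in\mathfrak a$ with $[X,Y]\neq0$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the largest nilpotent ideal of $\fq$.  Its elements are
$\ad$-nilpotent.

If $\mathfrak n$ is not abelian, let $\mathfrak z$ be its center, and choose
$Y\in\mathfrak n\setminus\mathfrak z$ with $[\mathfrak n,Y]\subset\mathfrak z$.
Take $\mathfrak a=\R Y+\mathfrak z$ and any $X\in\mathfrak n$ with $[X,Y]\neq0$.

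If $\mathfrak n$ is abelian but not central in $\fq$, take
$\mathfrak a=\mathfrak n$ and any $X\in\fq$, $Y\in\mathfrak n$ with
$[X,Y]\neq0$.

Suppose finally that $\mathfrak n$ is central.  The radical $\mathfrak r$
satisfies $[\fq,\mathfrak r]\subset\mathfrak n$, so it is nilpotent and equals
$\mathfrak n$.  Thus $\fq$ is reductive.  As it is not compact, it has a
noncompact simple ideal.  Let $Y\neq0$ be a restricted-root vector of this
ideal; see \cite[Chapter~VI]{Knapp2002}.  Then $Y$ is $\ad$-nilpotent and
$[X,Y]=Y$ for some $X$.  Take $\mathfrak a=\R Y$.
\end{proof}

The grading $\theta$ need not be defined on $G$, so we construct it on an
auxiliary group.  This is harmless: if $j:\widehat G\to G$ is a homomorphism,
then $\cG(\pi\circ j)\subset\cG(\pi)$.

\begin{proposition}[The graded escape package]\label{prop:escape}
Let $G$ be a second-countable locally compact group, and let $q:G\to Q$ be the
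quotient map onto a Lie group whose Lie algebra $\fq$ is not compact.  There are
a group $\widehat G$, homomorphisms $j:\widehat G\to G$ and
$\theta:\widehat G\to\R$, elements $u_k\in\widehat G$ $(k\geq1)$, and elements
$b(r)\in\ker\theta$ $(r\in\R)$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The group $D=\theta(\widehat G)$ is countable, the numbers $\theta(u_k)$
are linearly independent over $\Q$, and $j(u_k)\to e$.
\item For each $t\in D\setminus\{0\}$ there is a nonzero $\ad$-nilpotent element
$Y_t\in\fq$ such that
\begin{equation}\label{eq:escape}
 qj\bigl(b(r)\,x\,b(r)^{-1}\bigr)=\exp(rY_t)\,qj(x)
 \qquad(r\in\R,\ \theta(x)=t).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\mathfrak a,X,Y$ from Lemma~\ref{lem:lie}, and put
\[
 Y_t=Y-\e^{t\ad X}Y\in\mathfrak a .
\]

\Step{Step 1: choose the grading group}
The set $\{t:Y_t=0\}$ is a closed subgroup of $\R$.  It is proper because
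$[X,Y]\neq0$, and so it is countable.  Choose real numbers $t_k\to0$ that are
linearly independent over $\Q$ modulo the $\Q$-span of this subgroup.  Let $D$
be the group that they generate.  Then $Y_t\neq0$ for $t\in D\setminus\{0\}$.

\Step{Step 2: define the auxiliary group}
The set $A=\exp(\mathfrak a)$ is an abelian subgroup of $Q$ normalized by
$\exp(\R X)$.  Hence
\[
 \widehat G=\{(g,t)\in G\times D:\ q(g)\in A\exp(tX)\}
\]
is a subgroup of $G\times D$.  Let $j$ and $\theta$ be its two coordinate
projections.  Since $q$ is open and $G$ is first countable, there are $g_k\to e$
with $q(g_k)=\exp(t_kX)$.  Put $u_k=(g_k,t_k)$.  Finally put $b(r)=(y_r,0)$,
where $y_r$ is any element with $q(y_r)=\exp(rY)$.  This gives (i).

\Step{Step 3: compute the conjugate}
If $qj(x)=n\exp(tX)$ with $n\in A$, then commutativity of $A$ gives
\begin{align*}
 \exp(rY)\,n\exp(tX)\exp(-rY)
 &=\exp(rY)\,n\exp\bigl(-r\e^{t\ad X}Y\bigr)\exp(tX)\\
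 &=\exp(rY_t)\,n\exp(tX).
\end{align*}
This is \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}\textnormal{(i)}]
Apply Proposition~\ref{prop:escape} to $Q=G/\pker(\pi)$.  For
$t\in D\setminus\{0\}$, lift $Y_t$ to an element $\widetilde Y_t$ of the Lie
algebra of $G$.  Let $(r_m)$ be the sequence that Proposition~\ref{prop:decay}
gives for this countable family, and put $b_m=b(r_m)$.  If $\theta(x)=t\neq0$,
then \eqref{eq:escape} shows that $\pi(j(b_mxb_m^{-1}))$ is a unimodular
multiple of
\[
 \pi\bigl(\exp(r_m\widetilde Y_t)\bigr)\,\pi(j(x)),
\]
which tends to zero in WOT.  So (G1) holds for $\pi\circ j$, and (G2) follows
from Proposition~\ref{prop:escape}(i).  Now apply Theorem~\ref{thm:abstract}.
\end{proof}

\begin{example}[Escape by rotation]
Let $Q=\C\rtimes\T$ be the motion group of the plane.  Let $X$ generate the
rotations, let $\mathfrak a=\C$, and let $Y=1$.  Then $Y_t=1-\e^{it}$.
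Conjugating a motion with angle $t\notin2\pi\Z$ by the translation $r$ composes
it with the translation $r(1-\e^{it})$.  Thus the conjugates escape, although
all adjoint eigenvalues of the Lie algebra are purely imaginary.
\end{example}

\section{Beyond factor representations of Lie groups}\label{sec:beyond}

\subsection{Regular representations}

Here and in Section~\ref{sec:proof} we use the Gleason--Yamabe theorem
\cite[Section~4.6]{MZ1955}: every identity neighborhood of an almost connected
locally compact group $G$ contains a compact normal subgroup $K$ such that $G/K$
is a Lie group.  This Lie group has finitely many components.

\begin{proof}[Proof of Theorem~\ref{thm:translates}]
Clearly (a) implies (b).

\Step{Step 1: \textnormal{(b)} implies \textnormal{(c)}}
This implication is due to F\"uhr and Oussa \cite{FO2022}, and we include a
short proof.  Suppose that $(\lambda_G(\gamma)\phi)_{\gamma\in\Gamma}$ is a
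frame with lower bound $\alpha$, and that $V$ is a compact invariant identity
neighborhood.  Lemma~\ref{lem:counting}, with $\cC=\lambda_G(V)\phi$, shows that
$\nu=\sup_y\#(\Gamma\cap yV)$ is finite.  Sum the lower frame inequality over an
orthonormal basis of $L^2(V)$.  Since $Vy^{-1}=y^{-1}V$, we obtain
\begin{align*}
 \alpha\dim L^2(V)&\leq\sum_{\gamma\in\Gamma}\int_V|\phi(\gamma^{-1}x)|^2\,dx\\
 &=\int_G\#(\Gamma\cap Vy^{-1})\,|\phi(y)|^2\,dy\leq\nu\|\phi\|^2 .
\end{align*}
But an infinite almost connected group is not discrete, so $L^2(V)$ is
infinite-dimensional.  This is a contradiction.

\Step{Step 2: choose a Lie quotient}
Now assume (c).  Choose a compact normal subgroup $K$ such that $Q=G/K$ is a Lie
group of the least possible dimension.  Then $Q^0$ has no nontrivial compact
connected normal subgroup.  Indeed, the product of the finitely many
$Q$-conjugates of such a subgroup would be compact, normal in $Q$, and of
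positive dimension.  In particular, the identity component $Z$ of the center of
$Q^0$ is a closed vector subgroup.

If $\fq$ were compact, its semisimple summand would generate a compact connected
normal subgroup, and so we would have $Q^0=Z$.  The group $Q$ would act on the
vector group $Q^0$ through the finite group $Q/Q^0$, and would preserve a closed
ball.  The preimage of this ball in $G$ would violate (c).  Hence $\fq$ is not
compact.

\Step{Step 3: verify the mixing condition}
Apply Proposition~\ref{prop:escape}, and let $t\in D\setminus\{0\}$.  We claim
that $\exp(mY_t)\to\infty$ in $Q$.  If $\ad Y_t\neq0$, this holds because
$\Ad(\exp(mY_t))$ is a nonconstant polynomial in $m$.  If $\ad Y_t=0$, it holds
because $\exp(\R Y_t)$ is a line in $Z$.

With $b_m=b(m)$, \eqref{eq:escape} now gives $j(b_mxb_m^{-1})\to\infty$ in $G$
whenever $\theta(x)\neq0$.  The coefficients of $\lambda_G$ vanish at infinity,
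so $\lambda_G\circ j$ has a graded mixing datum.  Theorem~\ref{thm:abstract}
gives (a) and the density assertion.
\end{proof}

\subsection{Special linear groups over local fields}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By the Howe--Moore theorem \cite{HM1979,Ciobotaru2015}, all matrix coefficients
of a unitary representation of $\SL_d(\kk)$ without nonzero invariant vectors
vanish at infinity.

Every neighborhood of $1$ in $\kk^\times$ is uncountable, whereas only countably
many elements have a positive power in a given countable subgroup.  We can
therefore choose multiplicatively independent elements $t_k\to1$.  They generate
a free abelian group $D$.  Let $\vartheta:D\to\R$ be the injective homomorphism
with $\vartheta(t_k)=\e^{-k}$.  Consider the subgroup $\widehat G$ of matrices
\[
 x(t,y)=\begin{pmatrix}t&y\\0&t^{-1}\end{pmatrix}\oplus I_{d-2}
 \qquad(t\in D,\ y\in\kk).
\]
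Fix $c\in\kk$ with $|c|>1$, and put
\[
 \theta(x(t,y))=\vartheta(t),\qquad u_k=x(t_k,0),\qquad b_m=x(1,c^m).
\]
Condition (G2) is clear.  If $t\neq1$, then $t\neq t^{-1}$ because $D$ is
torsion-free, and hence
\[
 b_m\,x(t,y)\,b_m^{-1}=x\bigl(t,\,y+c^m(t^{-1}-t)\bigr)\longrightarrow\infty .
\]
So (G1) holds for $\pi|_{\widehat G}$, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\section{Projective quotients with compact Lie algebra}\label{sec:compact}

It remains to treat factor representations for which $\fq$ is compact.  For
$z=(x,\omega)\in\R^{2d}$, let $W(z)$ be the Weyl operator
\[
 (W(z)f)(t)=\e^{2\pi i\omega\cdot t}f(t-x)\qquad(f\in L^2(\R^d)).
\]
We allow $d=0$, in which case $L^2(\R^0)=\C$ and $\R^0$ has measure one.

\begin{lemma}[Normal form]\label{lem:normal-form}
Let $\pi$ be a factor representation of a connected Lie group $G$, and suppose
that $\fq$ is compact.  There are an integer $d\geq0$, a Hilbert space $\cK$, a
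strongly compact group $\Sigma\subset\U(\cK)$ containing $\T I$, and an
identification $\cH=L^2(\R^d)\otimes\cK$ such that
\begin{equation}\label{eq:normal-form}
 \T\pi(G)=\{W(z)\otimes\sigma:z\in\R^{2d},\ \sigma\in\Sigma\}.
\end{equation}
The space $\cK$ is finite-dimensional if and only if $\pi$ is a finite multiple
of an irreducible representation.
\end{lemma}

\begin{proof}
Dividing by $\ker\pi$, we may assume that $\pi$ is faithful.  Then $\pker(\pi)$
is central and embeds in $\T$.  Conversely, central elements act by scalars in a
factor representation.  So the Lie algebra of $\pker(\pi)$ is the center
$\mathfrak z$ of the Lie algebra $\mathfrak g$ of $G$, and
$\dim\mathfrak z\leq1$.

Let $\mathfrak r$ be the preimage in $\mathfrak g$ of the center of
$\fq=\mathfrak g/\mathfrak z$.  It is the radical of $\mathfrak g$, and
$[\mathfrak g,\mathfrak r]\subset\mathfrak z$.  A Levi subalgebra $\mathfrak c$
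is compact semisimple, and
\[
 [\mathfrak c,\mathfrak r]=[[\mathfrak c,\mathfrak c],\mathfrak r]
 \subset[\mathfrak c,[\mathfrak c,\mathfrak r]]=0.
\]
Thus $\mathfrak g=\mathfrak r\oplus\mathfrak c$ is a direct sum of ideals, and
the center of $\mathfrak r$ is $\mathfrak z$.  It follows that either
$\mathfrak r=\mathfrak z$, in which case we put $d=0$, or $\mathfrak r$ is the
Heisenberg algebra of some dimension $2d+1\geq3$.

The universal cover of $G$ is a product $H\times C$, where $H$ has Lie algebra
$\mathfrak r$ and $C$ is compact.  If $d=0$, then $H$ acts by scalars.  If
$d\geq1$, its center acts by a nontrivial character, and the Stone--von Neumann
theorem \cite[Theorem~1.50]{Folland1989} applies.  In either case
$\cH=L^2(\R^d)\otimes\cK$, and $H$ acts, up to scalars, by the operators
$W(z)\otimes I$.  The group $C$ commutes with these operators, so it acts by
$I\otimes\tau$ for a representation $\tau$ of $C$.  This gives
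\eqref{eq:normal-form} with $\Sigma=\T\tau(C)$.

Finally, $\tau$ is a factor representation of a compact group.  It is therefore
a multiple of a finite-dimensional irreducible representation, and $\pi$ is an
equal multiple of an irreducible representation.
\end{proof}

The basis in the next proof is a standard vector-valued Gabor basis, and the
counting argument is a form of the Gabor density theorem; compare
\cite{Balan1999,RS1995}.

\begin{proof}[Proof of Theorem~\ref{thm:factor}\textnormal{(ii)} and
\textnormal{(iii)}]
Use Lemma~\ref{lem:normal-form}, put $n=\dim\cK\leq\infty$, and let
$(e_k)_{0\leq k<n}$ be an orthonormal basis of $\cK$.  If $n<\infty$, then
$d\geq1$, because $\cH$ is infinite-dimensional.

\Step{Step 1: construct a basis when $n<\infty$}
Put $E_k=[k,k+1)\times[0,1)^{d-1}$ and $E=\bigcup_{k<n}E_k$, and set
\[
 \phi=n^{-1/2}\sum_{k<n}\mathbf 1_{E_k}\otimes e_k,\qquad
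 \Lambda=n^{-1}\Z\times\Z^{d-1}.
\]
The map $f\mapsto\sum_k(f\mathbf 1_{E_k})\otimes e_k$ is a unitary from $L^2(E)$
onto $\cH_0=\bigoplus_kL^2(E_k)\otimes e_k$.  It takes the Fourier basis
$(n^{-1/2}\e^{2\pi i\omega\cdot t})_{\omega\in\Lambda}$ of $L^2(E)$ to the family
$((W(0,\omega)\otimes I)\phi)_{\omega\in\Lambda}$.  Each $E_k$ tiles $\R^d$ under
$\Z^d$, so $\cH$ is the orthogonal sum of the $\Z^d$-translates of $\cH_0$.
Hence
\[
 \bigl((W(x,\omega)\otimes I)\phi\bigr)_{x\in\Z^d,\ \omega\in\Lambda}
\]
is an orthonormal basis.  By \eqref{eq:normal-form}, $\phi\in\cG(\pi)$.

\Step{Step 2: count the points of an arbitrary frame}
Let $(\pi(\gamma)\phi)_{\gamma\in\Gamma}$ be any orbit frame, with lower bound
$\alpha$, and write $\pi(\gamma)=W(z_\gamma)\otimes\sigma_\gamma$.  Put
$R=[0,2]^{2d}$ and
\[
 \nu=\sup_{w\in\R^{2d}}\#\{\gamma\in\Gamma:z_\gamma\in w+R\}.
\]
Lemma~\ref{lem:counting}, applied to the compact set
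$\{(W(z)\otimes\sigma)\phi:z\in R,\ \sigma\in\Sigma\}$, gives $\nu<\infty$.

Let $f_0(t)=2^{d/4}\e^{-\pi|t|^2}$, and define
\[
 h(z)=\sum_k|\langle\phi,W(z)f_0\otimes e_k\rangle|^2 .
\]
This function does not depend on the orthonormal basis $(e_k)$, and Moyal's
identity gives $\int h=\|\phi\|^2$.  Apply the lower frame inequality to the
unit vectors $W(z)f_0\otimes e_k$ and sum over $k$.  The result is
$\alpha n\leq\sum_\gamma h(z-z_\gamma)$.  Integration over $z\in R$ yields
\begin{equation}\label{eq:density}
 4^d\alpha n\leq\int_{\R^{2d}}h(w)\,\#\{\gamma:z_\gamma\in R-w\}\,dw
 \leq\nu\|\phi\|^2 .
\end{equation}
In particular $n<\infty$.  This proves (iii).

\Step{Step 3: show that the generators are not dense}
Let $n<\infty$, put $\phi_0=f_0\otimes e_0$, and let
$(\pi(\gamma)\phi)_{\gamma\in\Gamma}$ be an orbit basis.  By \eqref{eq:density},
$\nu\geq4^dn\geq n+1$.  So there are $n+1$ elements $\gamma\in\Gamma$ whose
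points $z_\gamma$ lie in one translate of $R$.  We have
\[
 |\langle W(z)f_0,f_0\rangle|=\e^{-\pi|z|^2/2}\geq\e^{-4\pi d}
 \qquad(z\in R-R).
\]
For any two distinct elements $\gamma,\gamma'$ among those chosen,
$\pi(\gamma)\phi\perp\pi(\gamma')\phi$, and therefore
\[
 \e^{-4\pi d}\,|\langle\sigma_\gamma e_0,\sigma_{\gamma'}e_0\rangle|
 \leq|\langle\pi(\gamma)\phi_0,\pi(\gamma')\phi_0\rangle|
 \leq2\|\phi-\phi_0\| .
\]
The Gram matrix of $n+1$ unit vectors in $\cK$ is singular, so one of its
off-diagonal entries has modulus at least $1/n$.  Hence
$\|\phi-\phi_0\|\geq\e^{-4\pi d}/(2n)$ for every $\phi\in\cG(\pi)$.  Together
with Step~1, this proves (ii).
\end{proof}

\section{Irreducible orbit bases and final remarks}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce the statement to Theorem~\ref{thm:factor}.

\Step{Step 1: pass to a Lie group}
Fix a unit vector $v$.  By the Gleason--Yamabe theorem there is a compact normal
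subgroup $K$ such that $G/K$ is a Lie group and $\|\pi(k)v-v\|<1/2$ for all
$k\in K$.  The average of $\pi(k)v$ over $K$ is a nonzero $K$-fixed vector.  The
space of $K$-fixed vectors is $G$-invariant, so it equals $\cH$.  We may thus
assume that $G$ is a Lie group with finitely many components.  In particular,
$\cH$ is separable.

\Step{Step 2: restrict to the identity component}
Let $g_1,\ldots,g_r$ represent the cosets of $G^0$.  If $P$ is a nonzero
projection commuting with $\pi(G^0)$, then $\sum_i\pi(g_i)P\pi(g_i)^{-1}$
commutes with $\pi(G)$.  It therefore equals $c(P)I$, where $c(P)\geq1$.  Since
$c$ is additive and $c(I)=r$, at most $r$ such projections can be mutually
orthogonal.  So $\pi|_{G^0}$ is a finite sum of irreducible representations.

Let $\cH_1,\ldots,\cH_s$ be its isotypic components.  The group $G$ permutes
them transitively, so each is infinite-dimensional.  By
Theorem~\ref{thm:factor}(i) and (ii), $\cH_1$ has an orthonormal basis
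$(\pi(\gamma)\phi)_{\gamma\in\Gamma_1}$ with $\Gamma_1\subset G^0$.  Choose
$x_i\in G$ with $\pi(x_i)\cH_1=\cH_i$.  Then $\phi$ and
$\Gamma=\bigcup_{i\leq s}x_i\Gamma_1$ give an orthonormal basis of $\cH$.

\Step{Step 3: verify separation}
The condition $\langle\pi(g)\phi,\phi\rangle\neq0$ defines an open identity
neighborhood $V$ in $G/\pker(\pi)$.  For distinct $\gamma,\gamma'\in\Gamma$, the
image of $\gamma^{-1}\gamma'$ lies outside $V$.  Any identity neighborhood $V_0$
with $V_0^{-1}V_0\subset V$ therefore has the stated property.
\end{proof}

\begin{remark}[The generator cannot always be smooth]
Enstad and van Velthoven \cite{EvV2026} proved a Balian--Low theorem for simply
connected nonabelian nilpotent Lie groups.  For an irreducible representation
that is square-integrable modulo the center, it states that no smooth vector
generates a Riesz basis.  So one cannot require $\phi$ to be smooth in
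Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}[What is not claimed]
The finite-dimensional irreducible unitary representations of a connected
solvable Lie group are characters.  Hence every irreducible unitary
representation of such a group has an orbit basis.  We do not decide whether the
same is true for all finite-dimensional irreducible representations of compact
connected groups.  Also, Theorem~\ref{thm:abstract} requires a grading that the
abstract storage theorem of \cite{Oussa2026} does not.  It strengthens the frame
conclusions of the three main theorems of that paper, but it does not contain
the abstract theorem itself.
\end{remark}

\section{A discrete model with no orbit frame}\label{sec:model}

\subsection{The representation}

Consider the matrices
\[
 X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 \mathcal P=\{I,X,Z,XZ\}.
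\]
Let $v\in\C^2$ be a unit eigenvector of the Hermitian matrix $X+iXZ+Z$, and let
$w$ be a unit vector orthogonal to $v$.  Then
\begin{equation}\label{eq:pauli}
 |\langle v,\sigma v\rangle|^2=\tfrac13,\qquad
 |\langle w,\sigma v\rangle|^2=\tfrac23
 \qquad(\sigma\in\mathcal P\setminus\{I\}).
\end{equation}
Let $\cH=\bigotimes_{k\geq1}\C^2$ be the infinite tensor product with reference
vector $\Omega=v\otimes v\otimes\cdots$.  Let $G$ be the group of operators
\[
 \gamma=\pm\,\sigma_1\otimes\sigma_2\otimes\cdots,\qquad
 \sigma_k\in\mathcal P,\quad\sigma_k=I\text{ for all but finitely many }k,
\]
with the discrete topology.  Any two elements commute up to sign, and
$\gamma^*=\pm\gamma$.  Thus $G$ is countable and two-step nilpotent.

Let $P_k$ and $T_k$ act on the $k$th factor by $x\mapsto\langle x,v\rangle v$
and $x\mapsto\langle x,v\rangle w$, respectively.  Then $P_k\to I$ strongly.
The linear span of $G$ contains every operator on finitely many factors.  So
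$\Omega$ is cyclic, and the projection onto $\C\Omega$, which is the strong
limit of $P_1\cdots P_k$, belongs to $G''$.  Hence $G$ acts irreducibly on
$\cH$.

\subsection{Failure of the lower frame bound}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\phi\neq0$, and suppose that $(\gamma\phi)_{\gamma\in\Gamma}$ is a Bessel
family with bound $\beta$.  For $f,\psi\in\cH$, write
$c(f,\psi)=(\langle f,\gamma\psi\rangle)_{\gamma\in\Gamma}$.  We show that
$\|c(T_k\phi,\phi)\|_2\to0$.  Since $\|T_k\phi\|=\|P_k\phi\|\to\|\phi\|$, this
rules out a lower frame bound.

\Step{Step 1: obtain uniform Bessel estimates}
A contraction $T$ acting on one factor is a linear combination of four elements
of $G$, with coefficients of modulus at most $1$.  Each of these elements
commutes with every $\gamma$ up to sign.  Using also $\gamma^*=\pm\gamma$, we
obtain
\begin{equation}\label{eq:pauli-bessel}
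 \|c(T\phi,f)\|_2=\|c(f,T\phi)\|_2\leq4\sqrt\beta\,\|f\|\qquad(f\in\cH).
\end{equation}
Put $r_k=\phi-P_k\phi$, so that $r_k\to0$.  By \eqref{eq:pauli-bessel}, both
\begin{align*}
 c(\phi,\phi)-c(P_k\phi,P_k\phi)&=c(r_k,\phi)+c(P_k\phi,r_k),\\
 c(T_k\phi,\phi)-c(T_k\phi,P_k\phi)&=c(T_k\phi,r_k)
\end{align*}
tend to zero in $\ell^2(\Gamma)$.

\Step{Step 2: compare the coefficients}
Let $\Gamma_k$ be the set of $\gamma\in\Gamma$ with $\sigma_k\neq I$.
Separating the $k$th factor, we can write $P_k\phi=v\otimes\phi'$ and
$T_k\phi=w\otimes\phi'$ with the same vector $\phi'$.  By \eqref{eq:pauli} and
$w\perp v$,
\[
 |\langle T_k\phi,\gamma P_k\phi\rangle|
 =\sqrt2\;\mathbf 1_{\Gamma_k}(\gamma)\,|\langle P_k\phi,\gamma P_k\phi\rangle|
 \qquad(\gamma\in\Gamma).
\]
Together with Step~1, this gives
\[
 \|c(T_k\phi,\phi)\|_2=\sqrt2\,\|\mathbf 1_{\Gamma_k}c(\phi,\phi)\|_2+o(1).
\]
Each $\gamma$ belongs to only finitely many of the sets $\Gamma_k$, and
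$c(\phi,\phi)\in\ell^2(\Gamma)$.  By dominated convergence the right side tends
to zero, and the proof is complete.
\end{proof}

\end{document}
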